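\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}
\newcommand{\tc}{\tilde c}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Parabolic Optimal Transport for General Costs]{Regularity and Smooth Convergence of Parabolic Optimal Transport for General Costs}
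\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K96, 49Q22, 35B65}

\begin{abstract}
We study the parabolic Monge-Amp\`ere type equation of optimal transport for any smooth, non-degenerate, bi-twisted cost on smooth bounded domains, and for the squared distance on any closed Riemannian manifold. We assume neither the Ma-Trudinger-Wang condition, nor convexity of the domains, nor compatibility of the initial data. We show that the flow continues uniquely through singularities, and that at every positive time it is smooth outside a closed set of measure zero. It converges exponentially in every $C^k$ norm on compact subsets of the regular set of the optimal map. If the optimal map is regular everywhere, then all singularities of the flow disappear after a time that does not depend on the initial data, and the flow is classical up to the boundary from then on. The main step is a local smoothing theorem, which requires only quadratic upper bounds on the potential and its $c$-transform.
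\end{abstract}

\maketitle

\section{Introduction}

Let $\mu=\rho\,dx$ and $\nu=\rho^*dy$ be probability measures with smooth positive densities on compact $n$-dimensional spaces $X$ and $X^*$. Optimal transport asks for a map $T$ that pushes $\mu$ to $\nu$ and maximizes $\int c(x,T(x))\,d\mu$. We work in either of two settings.
\begin{enumerate}[(A)]
\item $X$ and $X^*$ are the closures of smooth, bounded, connected open subsets of $\R^n$. The cost $c$ is smooth on $X\times X^*$, the maps $\nabla_xc(x,\cdot)$ and $\nabla_yc(\cdot,y)$ are injective, and $\det D^2_{x,y}c\neq0$.
\item $X=X^*$ is a closed connected Riemannian manifold and $c=-d^2/2$.
\end{enumerate}
The optimal map has the form $T^\infty(x)=Y(x,\nabla u^\infty(x))$, where $u^\infty$ is $c$-convex and $Y$ is defined by $\nabla_xc(x,Y(x,p))=p$. One may try to find $u^\infty$ as the limit as $t\to\infty$ of a solution to
\begin{equation}\label{PDE}
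\begin{cases}
\partial_tu=\log\det[D^2u-A(x,\nabla u)]-\log B(x,\nabla u), & x\in X,\ t>0,\\
Y(x,\nabla u)\in\partial X^*, & x\in\partial X,\ t>0,\\
u(\cdot,0)=u_0,
\end{cases}
\end{equation}
where $A=D^2_xc(x,Y)$ and $B=|\det D^2_{x,y}c(x,Y)|\,\rho(x)/\rho^*(Y)$.

The existing theory of \eqref{PDE} concerns classical solutions, and it relies on hypotheses that force $T^\infty$ to be smooth. For a general cost, or a non-convex target, $T^\infty$ may be discontinuous \cite{Caffarelli,Loeper}. The purpose of this paper is to describe the flow without such hypotheses. Weak solutions and their singular sets are defined in Section \ref{sec:prelim}; off its singular set, a weak solution is smooth and solves \eqref{PDE} classically. Our first result is the following.

\begin{Theorem}\label{thm:partial}
Assume (A) or (B). For every $c$-convex $u_0$, problem \eqref{PDE} has a unique weak solution on $X\times[0,\infty)$. Its singular set $\Sigma$ is relatively closed in $X\times(0,\infty)$, and the slice $\Sigma_t=\{x:(x,t)\in\Sigma\}$ has measure zero for every $t>0$.
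\end{Theorem}

Any continuous function produces an initial datum through two $c$-transforms, and in case (B) one can take $u_0=0$. The potential $u^\infty$ is itself a weak solution, so the singular set cannot be removed from the statement. We write $\Sigma_\infty\subset X$ for the singular set of $u^\infty$. The next result says that it is the only place where singularities of the flow can persist.

\begin{Theorem}\label{thm:conv}
There are $C,\kappa>0$, depending only on $X,X^*,c,\rho,\rho^*$, such that every weak solution satisfies, for some $a\in\R$,
\begin{equation}\label{C0conv}
\|u(\cdot,t)-u^\infty-a\|_{L^\infty(X)}\le Ce^{-\kappa t}\qquad\text{for all }t\ge0.
\end{equation}
Let $X_0\subset X\setminus\Sigma_\infty$ be compact; it may meet $\partial X$. Then there are constants $t_*$ and $C_k$, independent of $u_0$, such that for all $t\ge t_*$ and all $k$,
\[
\Sigma_t\cap X_0=\emptyset,\qquad \|u(\cdot,t)-u^\infty-a\|_{C^k(X_0)}\le C_ke^{-\kappa t/2}.
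\]
\end{Theorem}

\begin{Corollary}\label{cor:heal}
If $\Sigma_\infty=\emptyset$, there is a time $t_*$, independent of $u_0$, after which every weak solution is a classical solution of \eqref{PDE}, smooth up to the boundary. It converges to $u^\infty+a$ exponentially in $C^k(X)$ for every $k$.
\end{Corollary}

The hypothesis $\Sigma_\infty=\emptyset$ means that $u^\infty$ is smooth, that $T^\infty:X\to X^*$ is a diffeomorphism, and that the $c$-subdifferential of $u^\infty$ is the graph of $T^\infty$. The last requirement follows from the first two in case (B), and also in case (A) if the sets $\nabla_xc(x,X^*)$ are convex. Thus the corollary turns every global regularity theorem for the stationary problem, such as those in \cite{TW,FKM}, into a smooth convergence theorem for the flow from arbitrary data. Smoothness of $u^\infty$ is of course necessary for such a conclusion.

\bigskip

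Global classical solutions of \eqref{PDE} were constructed by Kitagawa \cite{Kitagawa}, under the weak form of the Ma-Trudinger-Wang (MTW) condition \cite{MTW}, uniform $c$-convexity of both domains, and compatibility conditions on $u_0$; see also \cite{SS}. On closed manifolds they were constructed by Kim, Streets and Warren \cite{KSW}, under the strong MTW condition and an assumption that keeps the flow away from the cut locus. A recent geometric treatment under positive cross-curvature is given in \cite{BWW}. Abedin and Kitagawa \cite{AK} proved exponential convergence on $c$-convex domains for solutions whose $C^4_xC^2_t$ norm is bounded for all time, and they pointed out the difficulty of producing initial data. In \cite{AK2} they treated costs that are $C^4$-close to an MTW cost, starting from a specially constructed $u_0$. The flow is also the scaling limit of the Sinkhorn algorithm, at least while it is smooth \cite{Berman,DKPS}. We know of no previous regularity theorem for \eqref{PDE} with a general cost.

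For the stationary problem, De Philippis and Figalli \cite{DPF} proved smoothness outside a closed null set. We refer to \cite{FK,GO} for the quadratic cost, to \cite{CF,MO} for $\e$-regularity at the boundary, and to \cite{CLLLW} for recent work on the dimension of the singular set. These results cannot be applied to the time slices of the flow. The slice $u(\cdot,t)$ is optimal for the source density $e^{\partial_tu}\rho$, which is not known in advance to be continuous, or even bounded. Its regularity has to come from the evolution.

We obtain it from a local smoothing statement, Theorem \ref{thm:local}, which is similar in spirit to pseudolocality for the Ricci flow \cite{Perelman}. If $u$ and its $c$-transform lie below paraboloids near a pair of corresponding points, then the flow is smooth there shortly afterwards. The paraboloids may have any opening, and no bound on $\partial_tu$ is needed. Two observations drive the proof. First, it suffices to bound $u$ and its $c$-transform \emph{from above}. Upper bounds follow from a measure comparison that is valid for every cost, whereas a direct lower comparison would need local supporting functions to be global ones, which fails without the MTW condition. Second, for the model equation $\partial_sU=\log\det D^2U$, one explicit function yields both a Hessian estimate and a barrier that is insensitive to the ellipticity of $D^2U$ (Lemma \ref{lem:Z}). The barrier lets us approximate weak solutions by model solutions with an error that is linear in the perturbation.

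Several ingredients are adapted from elsewhere. The general plan of perturbing from the bilinear cost is that of \cite{DPF,CF}. A Pogorelov-type quantity weighted by time is used to smooth complex Monge-Amp\`ere flows in \cite{ST}. The implicit time discretization comes from nonlinear semigroup theory \cite{CL}. The variance inequality behind \eqref{C0conv} is of the kind introduced by Delalande and M\'erigot \cite{DM}; see \cite{KLM} for manifolds and \cite{CDV} for its use in the Sinkhorn algorithm. Our main contribution is the regularity theory. We do not estimate the dimension of $\Sigma_t$, and Theorem \ref{thm:partial} makes no claim about boundary points.

The paper is organized as follows. Section \ref{sec:prelim} introduces weak solutions and proves a comparison principle. Section \ref{sec:exist} establishes existence and \eqref{C0conv}. Section \ref{sec:model} treats the model equation, and Section \ref{sec:local} proves the local smoothing theorem. The main results are deduced in Section \ref{sec:proofs}.

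\section{Preliminaries}\label{sec:prelim}

\subsection{Potentials and Their Measures}

The $c$-transform of $u\in C(X)$ is $u^c(y)=\max_x[c(x,y)-u(x)]$, and functions on $X^*$ are transformed in the same way. We have $u^{cc}\le u$, and $u$ is \emph{$c$-convex} if equality holds. For a $c$-convex $u$ we always write $v=u^c$, so that $u(x)+v(y)\ge c(x,y)$. When equality holds we call $(x,y)$ a \emph{contact pair}, and we call each of $x$, $y$ a \emph{partner} of the other. Every point has a partner. If $u_j\to u$ uniformly, then limits of contact pairs of $u_j$ are contact pairs of $u$.

We use the following standard facts \cite{McCann,Villani}. In each chart, $c$ is Lipschitz and semiconvex in each variable, uniformly in the other. Hence $c$-convex functions are uniformly Lipschitz and semiconvex. An interior point $x$ where $u$ is differentiable has exactly one partner, $T_u(x)=Y(x,\nabla u(x))$. Likewise almost every $y$ has exactly one partner $S_u(y)$. In case (B), if $c(\cdot,y)$ is touched from above at $x$ by a smooth function, then $y$ is not a cut point of $x$ \cite[Proposition 2.5]{CMS}. In that event $c$ is smooth near $(x,y)$ and $\det D^2_{x,y}c\ne0$ there.

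Define
\[
\mu_u=(S_u)_\#\nu,\qquad \nu_u=(T_u)_\#\mu,\qquad \cF(u)=\int u\,d\mu+\int u^c\,d\nu .
\]
Since partners are almost everywhere unique, $\mu_u$ and $\nu_u$ depend weakly continuously on $u$. For the same reason the convex functional $\cF$ on $C(X)$ has G\^ateaux derivative $\mu-\mu_u$ at each $c$-convex $u$. The potential $u^\infty$ is a $c$-convex minimizer of $\cF$, and it satisfies $\mu_{u^\infty}=\mu$ and $\nu_{u^\infty}=\nu$.

\begin{Lemma}\label{lem:sets}
Let $u,u'$ be $c$-convex, with transforms $v,v'$. Then $\max(u-u')=\max(v'-v)$. For $s\in\R$, the sets $E=\{u-u'>s\}$ and $E^*=\{v'-v>s\}$ satisfy
\[
\mu_u(E)\le\nu(E^*)\le\mu_{u'}(E),\qquad \nu_{u'}(E^*)\le\mu(E).
\]
\end{Lemma}

\begin{proof}
If $(x,y)$ is a contact pair of $u$, then $(v'-v)(y)\ge(u-u')(x)$. If it is a contact pair of $u'$, the reverse inequality holds. All the assertions follow.
\end{proof}

\subsection{Weak Solutions}

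Suppose $u$ is a classical solution of \eqref{PDE}, by which we mean that it is smooth, its slices are $c$-convex, and $T_u$ is a diffeomorphism. Then $\partial_tv=-\partial_tu\circ S_u$, and changing variables gives
\[
\mu_u=e^{\partial_tu}\mu,\qquad \nu_u=e^{\partial_tv}\nu .
\]
Since $\log m=\min_\lambda(\lambda-1+e^{-\lambda}m)$, such a solution satisfies the following definition.

\begin{Definition}\label{def:weak}
A \emph{weak solution} is a continuous function $u$ on $X\times[0,\infty)$, with $c$-convex slices $u(t)$, such that for all $\lambda\in\R$ and $t_1<t_2$ the following inequalities between measures hold:
\begin{equation}\label{weak}
\begin{aligned}
(u(t_2)-u(t_1))\,\mu&\le\int_{t_1}^{t_2}\big[(\lambda-1)\mu+e^{-\lambda}\mu_{u(t)}\big]\,dt,\\
(v(t_2)-v(t_1))\,\nu&\le\int_{t_1}^{t_2}\big[(\lambda-1)\nu+e^{-\lambda}\nu_{u(t)}\big]\,dt .
\end{aligned}
\end{equation}
\end{Definition}

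The definition is symmetric in $u$ and $v$, so each statement about $u$ has a counterpart for $v$.

\begin{Definition}\label{def:regular}
A point of $X\times(0,\infty)$ is \emph{regular} if the following hold for all $(x,t)$ in a relative neighborhood of it.
\begin{enumerate}[(i)]
\item The point $x$ has exactly one partner $T(x,t)$, and $x$ is the only partner of $T(x,t)$.
\item $u$ is smooth, $c$ is smooth near $(x,T(x,t))$, the matrix $W=D^2u-A(x,\nabla u)$ is positive definite, and the first equation in \eqref{PDE} holds.
\item $T(\cdot,t)$ is a diffeomorphism onto a relatively open subset of $X^*$, and it sends boundary points to boundary points.
\end{enumerate}
The \emph{singular set} $\Sigma$ is the complement of the set of regular points.
\end{Definition}

We will use \eqref{weak} in the following form. Suppose $\phi$ and $\partial_t\phi$ are continuous, and put $w=u-\phi$ and $E_t=\{w(t)>0\}$. Then
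\begin{equation}\label{chain}
\Big[\int w_+\,d\mu\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\Big(\int_{E_t}(\lambda-1-\partial_t\phi)\,d\mu+e^{-\lambda}\mu_{u(t)}(E_t)\Big)dt .
\end{equation}
To see this, take a convex nondecreasing $\chi\in C^1(\R)$. On each interval $[t',t'']$ of a partition we have $\chi(w(t''))-\chi(w(t'))\le\chi'(w(t''))(w(t'')-w(t'))$. Test \eqref{weak} with $\chi'(w(t''))$, sum, and refine the partition. Then let $\chi'$ increase to the indicator function of $(0,\infty)$.

\begin{Lemma}\label{lem:touch}
Let $u$ be a weak solution and $\phi$ a smooth function. Suppose $u-\phi$ has a local maximum relative to $\{t\le\hat t\}$ at $(\hat x,\hat t)$, where $\hat x$ is an interior point and $\hat t>0$. Then at this point $W_\phi=D^2\phi-A(x,\nabla\phi)$ is positive definite and
\[
\partial_t\phi\le\log\det W_\phi-\log B(x,\nabla\phi).
\]
\end{Lemma}

\begin{proof}
Let $\hat y$ be a partner of $\hat x$. Then $\phi-c(\cdot,\hat y)$ has a local minimum at $\hat x$. So $\hat y=Y(\hat x,\nabla\phi)$, the cost is smooth near $(\hat x,\hat y)$, and $W_\phi\ge0$ at $(\hat x,\hat t)$. Put $J=\det W_\phi/B$ at this point. If the lemma fails, we can choose $\lambda$ with $J<e^\lambda<e^{\partial_t\phi(\hat x,\hat t)}$.

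Adding $|x-\hat x|^4+(t-\hat t)^2$ to $\phi$ makes the maximum strict. Now shift $\phi$ by a constant so that the maximum is a small number $\e>0$, and increase $\phi$ away from $\hat x$. On a short interval $[\hat t-\gamma,\hat t]$, the sets $E_t=\{u(t)>\phi(t)\}$ are then empty unless $t$ is close to $\hat t$, and they shrink to $\hat x$ as $\e\to0$.

Suppose $y$ has a partner in $E_t$. Then $y$ is close to $\hat y$. The function $\phi(t)-c(\cdot,y)$ is smaller than $-v(y,t)$ at that partner, and it is at least $-v(y,t)$ outside $E_t$. It therefore has a critical point $x\in E_t$, which means $y=Y(x,\nabla\phi(x,t))$. By the area formula, $\mu_{u(t)}(E_t)\le e^\lambda\mu(E_t)$ when $\e$ is small. Also $\partial_t\phi\ge\lambda$ on $E_t$. So the right side of \eqref{chain} on $[\hat t-\gamma,\hat t]$ is nonpositive, while the left side is positive.
\end{proof}

\subsection{The Comparison Principle}

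\begin{Proposition}\label{prop:comp}
If $u$ and $u'$ are weak solutions, then $\max_X(u(t)-u'(t))$ is nonincreasing in $t$.
\end{Proposition}

\begin{proof}
Let $m(t,t')=\max(u(t)-u'(t'))=\max(v'(t')-v(t))$. After a shift in time, it suffices to rule out $m(\tau,\tau)>m(0,0)$. Suppose this holds, and let $h=(t-t')^2/\e+a(t+t')$. If $a>0$ is small and $\e$ is smaller still, then $m-h$ attains its maximum over $[0,\tau]^2$ at a point $(\hat t,\hat t')$ with $\hat t,\hat t'>0$. Add $(t-\hat t)^2+(t'-\hat t')^2$ to $h$, so that the maximum is strict. At this point $\partial_th+\partial_{t'}h=2a$. Hence there is $\lambda$ such that $\partial_th\ge\lambda$ and $\partial_{t'}h\ge-\lambda$ on a small square $Q=[\hat t-\gamma,\hat t]\times[\hat t'-\gamma,\hat t']$.

Put $s(t,t')=h+\max(m-h)-\e'$, and define
\[
E=\{u(t)-u'(t')>s\},\qquad E^*=\{v'(t')-v(t)>s\}.
\]
For small $\e'>0$ both sets are empty on the left and lower sides of $Q$. Apply \eqref{chain} to $u$ in the variable $t$ with parameter $\lambda$, and to $v'$ in the variable $t'$ with parameter $-\lambda$. By Lemma \ref{lem:sets},
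\begin{align*}
\int(u(\hat t)-u'(t')-s)_+\,d\mu&\le\int_{\hat t-\gamma}^{\hat t}\big(e^{-\lambda}\nu(E^*)-\mu(E)\big)\,dt,\\
\int(v'(\hat t')-v(t)-s)_+\,d\nu&\le\int_{\hat t'-\gamma}^{\hat t'}\big(e^{\lambda}\mu(E)-\nu(E^*)\big)\,dt'.
\end{align*}
Integrate each line in the remaining variable, multiply the second by $e^{-\lambda}$, and add. The right sides cancel. The left sides are nonnegative, and the first is positive for $t'$ near $\hat t'$. This is a contradiction.
\end{proof}

\section{Existence and Uniform Convergence}\label{sec:exist}

In this section, constants depend only on $X,X^*,c,\rho,\rho^*$. We write $\Ent(\cdot|\nu)$ for the relative entropy with respect to $\nu$.

\begin{Lemma}\label{lem:var}
Every $c$-convex $u$ satisfies
\begin{equation}\label{var}
\Var_\nu(v-v^\infty)\le C\big(\cF(u)-\cF(u^\infty)\big).
\end{equation}
If in addition $\mu_u=m\mu$ with $m>0$, then
\begin{equation}\label{PL}
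\cF(u)-\cF(u^\infty)\le C\int(m-1)\log m\,d\mu .
\end{equation}
\end{Lemma}

\begin{proof}
Add a constant to $u$ so that $\int(v-v^\infty)\,d\nu=0$. All the functions below are then uniformly bounded. Put $f=(v-v^\infty)/2$, $\bar v=((u+u^\infty)/2)^c$, and $g=(v+v^\infty)/2-\bar v\ge0$. Minimality of $u^\infty$ gives $2\int g\,d\nu\le\cF(u)-\cF(u^\infty)$.

Let $Q\subset X^*$ be a ball or half-ball in a chart, and choose $C_0$ so that $c(x,y)+C_0|y|^2$ is convex in $y\in Q$ for all $x$. Let $w_0,w_1,\bar w$ be obtained from $v,v^\infty,\bar v$ by adding $C_0|y|^2$. Then $\bar w(\frac{y_0+y_1}2)\le\frac12(w_0(y_0)+w_1(y_1))$. Let $\pi$ be the probability measure on $Q$ proportional to $e^{-(w_0+w_1)/2}dy$. The Pr\'ekopa-Leindler inequality gives
\[
\Big(\int e^g\,d\pi\Big)^2\ge\int e^f\,d\pi\int e^{-f}\,d\pi=\iint\cosh(f(y)-f(y'))\,d\pi\,d\pi\ge1+\Var_\pi f .
\]
Hence $\Var_\pi f\le C\int g\,d\pi$. The measure $\pi$ is comparable to $\nu|_Q$, and the connected space $X^*$ is covered by the interiors of finitely many such $Q$. This proves \eqref{var}.

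Next let $\Gamma=u+v-c$ and $\Gamma^\infty=u^\infty+v^\infty-c$, which are nonnegative. We have
\begin{align*}
\Gamma(S_{u^\infty}y,y)&=(u-u^\infty)(S_{u^\infty}y)+(v-v^\infty)(y),\\
-\Gamma^\infty(S_uy,y)&=(u-u^\infty)(S_uy)+(v-v^\infty)(y).
\end{align*}
The $\nu$-integral of the first line is $\cF(u)-\cF(u^\infty)$. The integral of the first line minus the second is $I=\int(u-u^\infty)\,d(\mu-\mu_u)$. So $I$ bounds $\cF(u)-\cF(u^\infty)$ and the integrals of both gaps. Squaring the two identities and using \eqref{var}, we get $\int(u-u^\infty)^2\,d(\mu+\mu_u)\le CI$. The Cauchy-Schwarz inequality now gives
\[
I^2\le CI\int(\sqrt m-1)^2\,d\mu\le CI\int(m-1)\log m\,d\mu ,
\]
and \eqref{PL} follows.
\end{proof}

\begin{Proposition}\label{prop:exist}
For each $c$-convex $u_0$ there is a unique weak solution with $u(0)=u_0$. It satisfies \eqref{C0conv} and
\begin{equation}\label{entropy}
\Ent(\nu_{u(t)}|\nu)\le C/\min(t,1)\qquad\text{for all }t>0.
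\end{equation}
\end{Proposition}

\begin{proof}
Uniqueness follows from Proposition \ref{prop:comp}. For existence, fix $\tau>0$ and let $u_k$ minimize
\[
\int u^c\,d\nu+\tau\int e^{(u-u_{k-1})/\tau}\,d\mu
\]
over $C(X)$. Replacing $u$ by $u^{cc}$ does not increase this functional. So a $c$-convex minimizer exists by the Arzel\`a-Ascoli theorem. The Euler-Lagrange equation is
\[
\mu_{u_k}=m_k\mu,\qquad m_k=e^{(u_k-u_{k-1})/\tau}.
\]
Write $S_k=S_{u_k}$. Since $\mu_{u_k}\ll\mu$, we have $T_{u_k}\circ S_k=\mathrm{id}$ almost everywhere, and therefore $\nu_{u_k}=(m_k\circ S_k)^{-1}\nu$. Moreover
\[
v_k-v_{k-1}\le-(u_k-u_{k-1})\circ S_k=\tau\log\frac{d\nu_{u_k}}{d\nu}.
\]
Thus both inequalities \eqref{weak} hold for $t_1,t_2\in\tau\mathbb N$, with the integrals replaced by Riemann sums.

Take $\lambda=0$ and $h=(k-j)\tau>0$. Then $\int(u_k-u_j)_+\,d\mu\le h$ and $\int(v_k-v_j)_+\,d\nu\le h$. The uniform Lipschitz bound and Lemma \ref{lem:sets} give
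\begin{equation}\label{modulus}
\|u_k-u_j\|_{L^\infty}\le C(h^{1/(n+1)}+h).
\end{equation}
So along a sequence $\tau\to0$ the functions $u_{\lceil t/\tau\rceil}$ converge locally uniformly. The limit is a weak solution, by the weak continuity of $\mu_u$ and $\nu_u$.

For $k\ge2$ and $a>0$, apply Lemma \ref{lem:sets} to $E=\{m_k>a\}=\{u_k-u_{k-1}>\tau\log a\}$. It gives
\[
\int(m_k-a)_+\,d\mu\le\mu_{u_{k-1}}(E)-a\mu(E)\le\int(m_{k-1}-a)_+\,d\mu .
\]
Since all the $m_k$ have mean one, $\int\Phi(m_k)\,d\mu$ is nonincreasing in $k$ for every convex $\Phi$. In particular this holds for $\Ent(\nu_{u_k}|\nu)=-\int\log m_k\,d\mu$. So for $j\le k$,
\[
j\tau\,\Ent(\nu_{u_k}|\nu)\le\int(u_0-u_j)\,d\mu .
\]
Now \eqref{entropy} follows from \eqref{modulus} and the lower semicontinuity of the entropy.

Finally, convexity of $\cF$ gives $\cF(u_{k-1})-\cF(u_k)\ge\tau\int(m_k-1)\log m_k\,d\mu$. By \eqref{PL}, $\cF(u(t))-\cF(u^\infty)\le Ce^{-t/C}$. By \eqref{var} and the Lipschitz bound,
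\[
\osc(u(t)-u^\infty)=\osc(v(t)-v^\infty)\le Ce^{-\kappa t}.
\]
Since $u^\infty$ is a weak solution, Proposition \ref{prop:comp} shows that the ranges of $u(t)-u^\infty$ form a nested family of intervals. Their common point is the constant $a$ in \eqref{C0conv}.
\end{proof}

\section{Estimates for the Model Equation}\label{sec:model}

A \emph{model solution} is a function $U$, continuous on $\R^n\times[-1,0]$ and smooth for $s>-1$, such that
\[
\partial_sU=\log\det D^2U,\qquad mI\le D^2U\le m^{-1}I\quad\text{for some }m>0.
\]
By a theorem of Huang \cite[Theorem 1.1]{Huang}, each $C^2$ function obeying these Hessian bounds is the value at $s=-1$ of a unique model solution. In particular, data that are even in $x_n$ give even solutions. The Legendre transform $U^*$ in the space variable is again a model solution. We say that $U$ is \emph{$K$-pinched}, where $K\ge1$, if
\[
U\le K(1+|x|^2),\qquad U^*\le K(1+|y|^2).
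\]
None of the estimates below depends on $m$.

Let $(U^{ij})=(D^2U)^{-1}$, $\cL=U^{ij}\partial_{ij}-\partial_s$, and $\sigma=\tr D^2U+\tr(D^2U)^{-1}\ge2n$.

\begin{Lemma}\label{lem:Z}
There are $C$ and $\beta\in(0,\frac12)$, depending only on $K$ and $n$, with the following property. If $U$ is a $K$-pinched model solution, then
\[
Z=8K(x\cdot\nabla U+2K)+1-|x|^2-|\nabla U|^2+16nK(s+1)
\]
satisfies $1+|x|^2\le Z\le C(1+|x|^2)$, and:
\begin{enumerate}[(a)]
\item The function $\Psi=Z^{1+\beta}$ satisfies $\cL\Psi\le-\sigma$.
\item $e^{-Z/(s+1)}I\le D^2U\le e^{Z/(s+1)}I$. All derivatives of $U$ are bounded on compact subsets of $\{s>-1\}$, in terms of $K$ and $n$.
\item If $U'$ is a model solution, $\eta>0$, and $U'\le U+\eta\Psi$ at $s=-1$, then the same inequality holds for all $s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $y=\nabla U$. The pinching gives $U\ge|x|^2/4K-K$, and likewise for $U^*$. Hence
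\[
x\cdot y=U+U^*\ge\frac{|x|^2+|y|^2}{4K}-2K,
\]
so that $Z\ge1+|x|^2+|y|^2$. Convexity gives $|y|\le C(1+|x|)$, and the upper bound on $Z$ follows.

Differentiating the equation gives $\cL U_k=0$. Consequently
\[
\cL|x|^2=2\tr(D^2U)^{-1},\qquad\cL|y|^2=2\tr D^2U,\qquad\cL(x\cdot y)=2n,
\]
and so $\cL Z=-2\sigma$. Since $\nabla Z=(8Ky-2x)+D^2U(8Kx-2y)$, we also have $U^{ij}Z_iZ_j\le C_1Z\sigma$ for some $C_1=C_1(K)>2$. Therefore
\[
\cL Z^{1+\beta}\le(1+\beta)Z^\beta(\beta C_1-2)\sigma ,
\]
and (a) holds with $\beta=1/C_1$.

For (b), let $\Lambda$ be the largest eigenvalue of $D^2U$. The function $(s+1)\log\Lambda-Z$ tends to $-\infty$ as $|x|\to\infty$, and it is negative near $s=-1$. Suppose it has a positive maximum. Choose axes so that $D^2U$ is diagonal at the maximum point, with $U_{11}=\Lambda$. Then $(s+1)\log U_{11}-Z$ has a maximum at the same point. Differentiating the equation twice gives, at that point,
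\[
\cL\log U_{11}=\sum_{i,j}\frac{U_{ij1}^2}{U_{11}U_{ii}U_{jj}}-\sum_i\frac{U_{i11}^2}{U_{11}^2U_{ii}}\ge0 .
\]
Hence $0\ge-\log\Lambda+2\sigma$, which is false. This proves the upper bound on $D^2U$. The function $Z$ is unchanged when $(x,U)$ is replaced by $(y,U^*)$, so the lower bound follows by duality. The higher derivatives are controlled by the Evans-Krylov and Schauder estimates \cite{Lieberman}.

For (c), note that $U'-U-\eta\Psi\to-\infty$ as $|x|\to\infty$. At a positive maximum, concavity of $\log\det$ would give
\[
\partial_s(U+\eta\Psi)\le\partial_sU'\le\partial_sU+\eta U^{ij}\Psi_{ij},
\]
which contradicts (a).
\end{proof}

Letting $\eta\to0$ in (c), we can compare any model solution with $K(1+|x|^2)+n(s+1)\log2K$. So if the $K$-pinching inequalities hold at $s=-1$, then the solution is $C(K,n)$-pinched.

\section{Local Smoothing}\label{sec:local}

\subsection{Rescaling}

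Let $D$ be either $\R^n$ or the half-space $\{x_n\ge0\}$, and let $D_R=D\cap\{|x|\le R\}$.

A \emph{window} consists of radii $r_2<r_1$ and of coordinates that identify relative neighborhoods in $X$ and in $X^*$ with $D_{r_1}$. In the half-space case, $\partial D$ corresponds to $\partial X$ and to $\partial X^*$. We require that $c$ be smooth on $D_{r_1}\times D_{r_1}$ and that $|D^2_{x,y}c-I|\le\frac1{10}$ there. Throughout this section, $u$ is a weak solution, and we consider only times at which
\begin{equation}\label{loc}
\text{every contact pair with one member in $D_{r_2}$ lies in $D_{r_1}\times D_{r_1}$.}
\end{equation}

Block $LU$ factorization gives matrices $M,M^*$ that depend smoothly on $(x_0,y_0)$, preserve $\{x_n\ge0\}$, and satisfy $M^TD^2_{x,y}c(x_0,y_0)M^*=I$. These matrices and their inverses have norm at most $2$. The \emph{rescaling} with center $(x_0,y_0,t_0)$ and scale $r$ is given by
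\[
x=x_0+rM\xi,\qquad y=y_0+rM^*\zeta,\qquad t=t_0+r^2s,
\]
and
\begin{align*}
\tu&=r^{-2}[u(x,t)-c(x,y_0)-a]-bs,\\
\tv&=r^{-2}[v(y,t)-c(x_0,y)+c(x_0,y_0)+a]+bs,\\
\tc&=r^{-2}[c(x,y)-c(x,y_0)-c(x_0,y)+c(x_0,y_0)].
\end{align*}
Here $a$ is a free constant, and $e^b=\rho^*(y_0)|\det M^*|/(\rho(x_0)|\det M|)$. We have $\tu+\tv\ge\tc$, with equality exactly on contact pairs.

We use rescalings for $|\xi|,|\zeta|\le L$ and $s\in[-1,0]$, with $r$ so small that these regions correspond to subsets of $D_{r_2}$. They are of two types. In a \emph{boundary} rescaling, $x_0,y_0\in\partial D$, and $\xi,\zeta$ range over a half-space. In an \emph{interior} rescaling, the two balls of radius $L$ do not meet the boundary, and $\xi,\zeta$ range over $\R^n$. In both cases we denote the range again by $D$. For boundary rescalings, all model solutions are understood to be even in the last variable. Their gradients then map $D$ into $D$.

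Put $\delta=C_Lr$, where $C_L$ is a sufficiently large constant depending on $L$ and the window. Then
\[
\|\tc-\xi\cdot\zeta\|_{C^2(D_L\times D_L)}\le\delta .
\]
Suppose $\tu-\phi$ has a local maximum, relative to earlier times, at a point whose partners lie in $D_L$. At that point,
\begin{equation}\label{visc}
\begin{cases}
D^2\phi+\delta I>0\ \text{ and }\ \partial_s\phi\le\log\det(D^2\phi+\delta I)+\delta,&\text{if }\xi\notin\partial D,\\
\partial_n\phi\ge-\delta,&\text{if }\xi\in\partial D.
\end{cases}
\end{equation}
The first line is Lemma \ref{lem:touch}. For the second, let $\zeta$ be a partner of $\xi$. Then $\phi-\tc(\cdot,\zeta)$ has a local minimum at $\xi$, so $\partial_n\phi\ge\zeta_n-\delta\ge-\delta$. The same alternative holds for $\tv$.

\begin{Lemma}\label{lem:partners}
Suppose $\tu\le K(1+|\xi|^2)$ and $\tv\le K(1+|\zeta|^2)$ on $D_L$ at some time, and let $1\le R\le L/3$. Then at that time all partners of points of $D_R$ lie in $D_{CKR}$, where $C$ is an absolute constant.
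\end{Lemma}

\begin{proof}
Since $\tu\ge-\tv(0)\ge-K$, we have $|\tu|\le10KR^2$ on $D_{3R}$. Let $x$ correspond to $\xi\in D_R$, and let $y\ne y_0$ be a partner of $x$. By \eqref{loc}, $y\in D_{r_1}$. Put $x'=x+rR(y-y_0)/|y-y_0|$. This point corresponds to some $\xi'\in D_{3R}$; for a boundary rescaling this uses $(y-y_0)_n\ge0$. Then
\[
r^2(\tu(\xi')-\tu(\xi))\ge c(x',y)-c(x,y)-c(x',y_0)+c(x,y_0)\ge\tfrac12rR|y-y_0| .
\]
Hence $|y-y_0|\le40KRr$. The argument for $\tv$ is the same.
\end{proof}

\subsection{Approximation by Model Solutions}

\begin{Lemma}\label{lem:approx}
Given $K$, there are $C$ and $\beta\in(0,\frac12)$, depending only on $K$ and $n$, such that the following holds when $L\ge C$ and $\delta\le1$. Let $q,q'$ be $K$-pinched model solutions that are quadratic polynomials, with $q'^*\le q$. Suppose
\[
\tu\le q,\qquad\tv\le q'\qquad\text{on }D_L\times[-1,0].
\]
Let $\omega$ be an upper bound for $q-q'^*$ and $q'-q^*$ on $D_L\times[-1,0]$. Then there is a $C$-pinched model solution $U$ such that, at $s=-1$,
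\begin{equation}\label{initial}
q'^*-\delta(1+|\xi|^2)\le U\le q+\delta(1+|\xi|^2)\ \text{ on }\R^n,\qquad|U-\tu|\le3\delta\ \text{ on }D_{L/C},
\end{equation}
and such that, on $D_{L/C}\times[-1,0]$,
\begin{equation}\label{approx}
\tu\le U+\eta(1+|\xi|^2)^{1+\beta},\qquad\tv\le U^*+\eta(1+|\zeta|^2)^{1+\beta},
\end{equation}
where $\eta=C(L\delta+\omega L^{-2-2\beta})$.
\end{Lemma}

\begin{proof}
Choose $L_1=L/C_1$ and $L_2=L_1/C_1$, with $C_1=C_1(K,n)$ large. Then $\nabla q^*$ and $\nabla q'^*$ map $D_{L_1}$ into $D_L$. By Lemma \ref{lem:partners}, partners of points of $D_{L_2}$ lie in $D_{L_1}$. Using $\tu+\tv\ge\xi\cdot\zeta-\delta$ at the points $\xi=\nabla q^*(\zeta)$ and $\zeta=\nabla q'^*(\xi)$, we get
\begin{equation}\label{lower}
\tv\ge q^*-\delta,\qquad\tu\ge q'^*-\delta\qquad\text{on }D_{L_1}.
\end{equation}

\emph{Step 1: the initial datum.} In this step all functions are evaluated at $s=-1$. For $\xi\in D$ put
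\[
w(\xi)=\max\Big\{q'^*(\xi),\ \sup_{\zeta\in D_{L_1}}[\xi\cdot\zeta-\tv(\zeta)-\delta]\Big\}.
\]
For a boundary rescaling, extend $w$ evenly. This amounts to including the reflected affine functions in the supremum, so $w$ is convex on $\R^n$. By \eqref{lower}, $q'^*\le w\le q$ on $\R^n$, and $w\le\tu+\delta$ on $D_{L_1}$. Evaluating the supremum at a partner gives $w\ge\tu-2\delta$ on $D_{L_2}$. If $\zeta\in D_{L_2}$ has partner $\xi\in D_{L_1}$, then
\[
\tv(\zeta)=\tc(\xi,\zeta)-\tu(\xi)\le\xi\cdot\zeta-w(\xi)+2\delta\le w^*(\zeta)+2\delta .
\]

Add $m|\xi|^2/2$ to $w$, take the inf-convolution with $|\xi|^2/2m$, and mollify. The result is smooth and has two-sided Hessian bounds. It differs from $w$ by at most $Cm(1+|\xi|^2)$, and the Legendre transforms differ by a similar amount. Let $U$ be the model solution with this initial value. It is $K_0$-pinched for some $K_0=K_0(K,n)$. Let $\beta$ and $\Psi$ be given by Lemma \ref{lem:Z} for $K_0$. If $m$ is small enough, then \eqref{initial} holds and $\tv\le U^*+3\delta$ on $D_{L_2}$ at $s=-1$. By Lemma \ref{lem:Z}(c), for small $m$ we also have
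\[
U\ge q'^*-\delta,\qquad U^*\ge q^*-\delta\qquad\text{on }D_L\times[-1,0].
\]

\emph{Step 2: comparison.} Put $\eta_0=3\delta+(\omega+\delta)L_2^{-2-2\beta}$ and
\[
\phi=U+\eta_0\Psi+2\delta(L-\xi_n).
\]
We claim that $\tu\le\phi$ on $D_{L_2}\times[-1,0]$. This holds at $s=-1$. It also holds for $|\xi|=L_2$, since there $\tu-U\le\omega+\delta\le\eta_0\Psi$. Suppose $\tu-\phi$ has a positive maximum elsewhere. On $\partial D$ we have $\partial_n\phi=-2\delta$, because $U$ and $\Psi$ are even. So by \eqref{visc} the maximum is not on $\partial D$. Then \eqref{visc}, concavity of $\log\det$, and Lemma \ref{lem:Z}(a) give
\begin{align*}
\partial_s\phi&\le\log\det D^2U+\eta_0U^{ij}\Psi_{ij}+\delta\tr(D^2U)^{-1}+\delta\\
&\le\partial_s\phi-(\eta_0-\delta)\sigma+\delta<\partial_s\phi .
\end{align*}
This contradiction proves the claim, and with it the first inequality in \eqref{approx}. The same argument for $\tv$ and $U^*$ proves the second.
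\end{proof}

\subsection{Improvement of Flatness}

Fix $K$. A \emph{model polynomial} is a model solution of the form
\[
P=p\cdot\xi+\tfrac12H\xi\cdot\xi+s\log\det H,\qquad|p|\le1,\quad K^{-1}I\le H\le KI .
\]
Given $\beta$ and $L$, put $\varpi(\xi)=(1+|\xi|^2)^{1+\beta/2}$. A rescaling is \emph{$\e$-close} to $P$ if, for a suitable choice of the constant $a$,
\[
\tu\le P+\e\varpi,\qquad\tv\le P^*+\e\varpi\qquad\text{on }D_L\times[-1,0].
\]
An interior rescaling is \emph{centered} if the minimum of $\tv(\cdot,0)$ over $D_1$ is attained at the origin. For a boundary rescaling we require this for the minimum over $D_1\cap\partial D$. Decreasing the scale preserves this property.

\begin{Proposition}\label{prop:flat}
There are $\beta,\theta,\e_0\in(0,1)$ and $L,C\ge1$, depending only on $K$ and $n$, and $c_0>0$, depending also on the window, with the following property. Put $\alpha=\beta/2$. Suppose a centered rescaling at scale $r$ is $\e$-close to a model polynomial $P_0$, where
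\[
2K^{-1}I\le H_0\le\tfrac12KI,\qquad\e\le\e_0,\qquad r\le c_0\e .
\]
Then for each $k$, the rescaling with the same center at scale $\theta^kr$ is $\theta^{k\alpha}\e$-close to a model polynomial $P_k$, and $|H_{k+1}-H_k|\le C\theta^{k\alpha}\e$.
\end{Proposition}

\begin{proof}
It suffices to carry out one step, starting from any model polynomial $P$. Indeed, the condition $r\le c_0\e$ is inherited, and the sum of the changes in $H$ is at most $C\e_0$. Below, $C$ does not depend on $\theta$ or $L$. We will choose $\theta$, then $L$, then $\e_0$ and $c_0$, and we assume throughout that $\delta\le\e\le\theta^2$ and $2\e L^\beta\le1$.

As in \eqref{lower}, the upper bounds imply lower bounds, so that
\begin{equation}\label{twosided}
|\tu-P|\le C\e\varpi,\qquad|\tv-P^*|\le C\e\varpi\qquad\text{on }D_{L/C}\times[-1,0].
\end{equation}
We have $P^*(\zeta,0)=\frac12H^{-1}(\zeta-p)\cdot(\zeta-p)$. Also $\tv(0,0)\le\tv(p,0)$, since the rescaling is centered and $p_n=0$ in the boundary case. Hence $|p|\le C\sqrt\e$.

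Let $q$ and $q'$ be the quadratic model solutions whose values at $s=-1$ are those of $P$ and $P^*$, increased by $2\e L^\beta(1+|\cdot|^2)$. They satisfy the hypotheses of Lemma \ref{lem:approx}, with a pinching constant depending only on $K$ and $n$, and with $\omega\le C\e L^{2+\beta}$. We take $\beta$ from that lemma. We obtain $U$ satisfying \eqref{approx} with
\[
\eta\le C(L\delta+\e L^{-\beta}).
\]

At $s=-1$ we have $|U-P|\le C\e\varpi$ on all of $\R^n$. On $D_{L/C}$ this follows from \eqref{twosided} and \eqref{initial}. Outside, it follows from the first part of \eqref{initial}, since $L^\beta\le C|\xi|^\beta$ there. Applying Lemma \ref{lem:Z}(c) in both directions gives $|U-P|\le C\e(1+|\xi|^2)^{1+\beta}$ for all $s$. The difference $V=U-P$ solves
\[
\partial_sV=a^{ij}V_{ij},\qquad(a^{ij})=\int_0^1\big((1-\tau)H+\tau D^2U\big)^{-1}d\tau .
\]
By Lemma \ref{lem:Z}(b), this equation is uniformly parabolic, with controlled smooth coefficients, on compact subsets of $\{s>-1\}$. So the derivatives of $V$ up to third order are bounded by $C\e$ on $\{|\xi|\le C\}\times[-\frac12,0]$.

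Let $P'$ be the Taylor polynomial of $U$ at the origin, of degree two in $\xi$ and one in $s$. It is a model solution. Its coefficients are within $C\e$ of those of $P$, and the same holds for the Legendre transforms. For $|\xi|,|\zeta|\le1$ and $s\in[-\theta^2,0]$,
\[
|U-P'|\le C\e(|\xi|+\theta)^3,\qquad|U^*-P'^*|\le C\e(|\zeta|+\theta)^3 .
\]
The second bound follows from Taylor's estimate for $U-P'$ at the points $\nabla U^*(\zeta)$ and $\nabla P'^*(\zeta)$, which have norm at most $C(|\zeta|+\sqrt\e)$. We use these bounds and \eqref{approx} on $D_1$, and the hypothesis outside $D_1$. This gives
\[
\tu-P'\le C\e(|\xi|+\theta)^{2+\beta}+C\eta\qquad\text{on }D_L\times[-\theta^2,0],
\]
and the same bound for $\tv-P'^*$.

Now pass to the scale $\theta r$, and absorb the constant term of $P'$ into $a$. The new rescaling is $\e'$-close to $\theta^{-2}[P'(\theta\xi,\theta^2s)-P'(0,0)]$, where
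\[
\e'\le C\theta^\beta\e+C\theta^{-2}(\e L^{-\beta}+L\delta).
\]
Choose $\theta$ so that the first term is at most $\theta^\alpha\e/2$. Then choose $L$ large and $c_0$ small, so that $\e'\le\theta^\alpha\e$. The new linear coefficient is at most $C\sqrt\e/\theta$, and this is at most $1$ if $\e_0$ is small.
\end{proof}

Let us record what the proposition gives at the center. By \eqref{twosided}, the polynomials $P_k$, written in the original variables, converge geometrically. Hence there is a polynomial $\Pi$, of degree two in $x$ and one in $t$, such that
\begin{equation}\label{expansion}
|u-\Pi|\le C\e r^{-\alpha}\big(|x-x_0|+|t-t_0|^{1/2}\big)^{2+\alpha}
\end{equation}
for $|x-x_0|\le r$ and $t_0-r^2\le t\le t_0$. Since $|p_k|\le1$, we have $\nabla\Pi(x_0)=\nabla_xc(x_0,y_0)$. The matrix $D^2\Pi-D^2_xc(x_0,y_0)$ is positive definite, with bounds depending on $K$. By the choice of $b$, the polynomial $\Pi$ satisfies the first equation of \eqref{PDE} at $(x_0,t_0)$. Finally, Lemma \ref{lem:partners} at the scales $\theta^kr$ shows that $x_0$ and $y_0$ are each other's only partners at time $t_0$.

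To apply this at all nearby points we need to move the center.

\begin{Lemma}\label{lem:center}
Let $K$ and $L$ be as in Proposition \ref{prop:flat}, and consider a rescaling at scale $r$. Let $U$ be a model solution, let $(\xi_1,s_1)\in D_2\times[-\frac12,0]$, and put $\bar\zeta=\nabla U(\xi_1,s_1)$. Suppose $|\bar\zeta|\le3K$. Suppose also that for $s\in[s_1-\frac14,s_1]$, on the unit balls about $\xi_1$ and $\bar\zeta$ in $D$:
\begin{enumerate}[(i)]
\item $\tu\le U+\eta$ and $\tv\le U^*+\eta$;
\item the Hessians of $U$ and $U^*$ lie between $2K^{-1}I$ and $\frac12KI$;
\item the derivatives $D^3$, $D\partial_s$ and $\partial_s^2$ of $U$ and $U^*$ are bounded by $N$.
\end{enumerate}
There is $C$, depending only on $K$, $n$ and the window, with the following property. Let $\vartheta\le1/C$ satisfy $C(\eta+r)\le\vartheta^2$, and assume that $\xi_1\in\partial D$ or $\dist(\xi_1,\partial D)\ge C\vartheta$. Let $(x_1,t_1)$ correspond to $(\xi_1,s_1)$. Then for some $y_1$, the rescaling with center $(x_1,y_1,t_1)$ and scale $\vartheta r$ is centered, and it is
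\[
C\big(N\vartheta+(\eta+r)\vartheta^{-2}\big)\text{-close}
\]
to a model polynomial with Hessian $D^2U(\xi_1,s_1)$. It is a boundary rescaling if $\xi_1\in\partial D$, and an interior rescaling otherwise.
\end{Lemma}

\begin{proof}
As in \eqref{lower}, near $\bar\zeta$ the function $f(\zeta)=\tv(\zeta,s_1)-\tc(\xi_1,\zeta)$ is within $C(\eta+r)$ of $U^*(\zeta,s_1)-\xi_1\cdot\zeta$. The latter is uniformly convex, with its minimum at $\bar\zeta$. Since $U$ is even in the boundary case, $\bar\zeta\in\partial D$ if $\xi_1\in\partial D$. Otherwise $\dist(\bar\zeta,\partial D)\ge K^{-1}\min(1,\dist(\xi_1,\partial D))$.

Let $\zeta_1$ minimize $f$ over the ball of radius $4\vartheta$ about $\bar\zeta$, intersected with $\partial D$ if $\xi_1\in\partial D$. Then $|\zeta_1-\bar\zeta|\le C\sqrt{\eta+r}\le\vartheta$. Let $y_1$ correspond to $\zeta_1$. The new rescaling is centered and has the stated type.

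Moving the center changes $M$, $M^*$ and $b$ by $O(r)$. The Taylor polynomials of $U$ at $(\xi_1,s_1)$ and of $U^*$ at $(\bar\zeta,s_1)$ are Legendre transforms of each other. In the new variables the first becomes, up to a constant, a model polynomial with $p=(\bar\zeta-\zeta_1)/\vartheta$. The Taylor remainders contribute $CN\vartheta$. Hypothesis (i), the error in the cost, and the changes in $M,M^*,b$ contribute $C(\eta+r)\vartheta^{-2}$.
\end{proof}

\subsection{The Smoothing Theorem}

\begin{Theorem}\label{thm:local}
Given $K$ and a window, there are $L$ and $r_0>0$ with the following property. Consider a rescaling at scale $r\le r_0$ with $x_0,y_0\in D_{r_2/2}$, and with $x_0,y_0\in\partial D$ if the window is a half-ball. Suppose that \eqref{loc} holds for $t\in[t_0-r^2,t_0]$ and that
\[
\tu\le K(1+|\xi|^2),\qquad\tv\le K(1+|\zeta|^2)\qquad\text{on }D_L\times[-1,0].
\]
Then all points of $D_1\times(-\frac14,0)$ are regular. On this set each derivative of $\tu$ is bounded in terms of its order, $K$, $n$ and the window.
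\end{Theorem}

\begin{proof}
Apply Lemma \ref{lem:approx} with $q=q'=K(1+|\xi|^2)+n(s+1)\log2K$, so that $\omega\le CL^2$. We obtain a pinched model solution $U$ satisfying \eqref{approx} with $\eta\le C(L\delta+L^{-2\beta})$. This can be made as small as we like, by taking $L$ large and then $r_0$ small.

By Lemma \ref{lem:Z}(b), there are $K_1$ and $N$, depending only on $K$ and $n$, such that the hypotheses of Lemma \ref{lem:center} hold at every point of $D_2\times[-\frac12,0]$, with $K_1$ in place of $K$ and with $\eta$ multiplied by a constant. We may assume that the Hessians in (ii) lie between $4K_1^{-1}I$ and $\frac14K_1I$. Let $\theta,\alpha,\e_0$ be given by Proposition \ref{prop:flat} for $K_1$, and let $\e\le\e_0$ be a small number fixed below. We show that \eqref{expansion} holds, with uniform constants, at every $(\xi_1,s_1)\in D_2\times[-\frac12,0]$.

\emph{Boundary points.} Choose $\vartheta_1$ small, and then $\eta$ and $r_0$ much smaller. Lemma \ref{lem:center} gives a centered boundary rescaling at scale $\vartheta_1r$ that is $\e$-close to a model polynomial. So Proposition \ref{prop:flat} applies.

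\emph{Points with $\dist(\xi_1,\partial D)\ge\vartheta_1$.} This includes all points if $D=\R^n$. We argue in the same way, using an interior rescaling at a smaller fixed scale $\vartheta_2r$.

\emph{Points with $0<d=\dist(\xi_1,\partial D)<\vartheta_1$.} Take the boundary rescalings centered over the projection of $\xi_1$ onto $\partial D$. Choose $k$ with $\theta^{k+1}\vartheta_1\le d<\theta^k\vartheta_1$. At step $k$ our point lies in $D_2$, at distance at least $\theta/2$ from $\partial D$. Apply Lemma \ref{lem:center} to that rescaling, with $U=P_k$, $N=0$, $\eta=C\theta^{k\alpha}\e$, and a fixed small $\vartheta$. We obtain a centered interior rescaling, at a scale comparable to $dr$, that is $C\theta^{k\alpha}\e$-close to a model polynomial. We fix $\e$ so small that the hypotheses of Lemma \ref{lem:center} and Proposition \ref{prop:flat} hold here. Since $\theta^{k\alpha}$ is comparable to $d^\alpha$, the constant in \eqref{expansion} does not depend on $d$ at distances up to a multiple of $d$. At larger distances, \eqref{expansion} follows from the expansion at the projected point, because the two polynomials differ by $O(d^{2+\alpha})$ on a parabolic cylinder of radius comparable to $d$.

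Uniform expansions at all points imply that $\tu\in C^{2+\alpha,1+\alpha/2}$ on $D_{3/2}\times[-\frac13,0]$, with a uniform bound. By the remarks following \eqref{expansion}, the first equation of \eqref{PDE} holds there, $W$ is uniformly positive, and Definition \ref{def:regular}(i) holds. The map $T=Y(x,\nabla u)$ sends boundary points to boundary points and interior points to interior points, and $DT=(D^2_{x,y}c)^{-1}W$ is invertible. This gives Definition \ref{def:regular}(iii). In the window the boundary condition reads $Y_n(x,\nabla u)=0$. It is uniformly oblique, since $D_pY=(D^2_{x,y}c)^{-1}$ is close to the identity. Difference quotients and the Schauder estimates for the oblique derivative problem \cite[Chapter IV]{Lieberman} now give smoothness and the stated bounds.
\end{proof}

\section{Proof of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:partial}]
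Existence and uniqueness were proved in Proposition \ref{prop:exist}, and $\Sigma$ is closed by definition. Fix $\bar t>0$.

\emph{Step 1: good points.} Call $x$ \emph{$K$-good} for a $c$-convex function $w$ if $\dist(x,\partial X)\ge1/K$ and, for some $p$,
\[
w(x+h)\le w(x)+p\cdot h+K|h|^2\qquad\text{for }|h|\le1/K .
\]
In case (B), $x+h$ stands for $\exp_xh$. By semiconvexity, $w$ is differentiable at such a point. Goodness is preserved under uniform limits of the functions together with limits of the points.

The points that are not $K$-good have measure at most $C/K$, uniformly in $w$. Indeed, in a chart the function $\hat w=w+C|x|^2$ is convex, and $\Delta\hat w$ is a measure of bounded mass. Suppose the maximal function of $\Delta\hat w$ at $x$ is at most $K$. Then the mean over $B_r(x)$ of $\hat w$ minus a supporting affine function at $x$ is at most $CKr^2$. This difference is nonnegative and convex, so it is at most $CKr^2$ on $B_{r/2}(x)$. The claim follows from the weak $(1,1)$ inequality.

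Take $t_j\uparrow\bar t$. Let $G_j$ be the set of $x$ that are $K$-good for $u(t_j)$ and whose partner is $K$-good for $v(t_j)$. For any Borel set $N\subset X^*$, the entropy inequality gives
\[
\nu_{u(t_j)}(N)\log\frac1{\nu(N)}\le\Ent(\nu_{u(t_j)}|\nu)+\log2 .
\]
So \eqref{entropy} implies $\mu(G_j)\ge1-C/\log K$ for large $K$, where $C$ depends on $\bar t$ but not on $j$. The set of points lying in infinitely many $G_j$ satisfies the same bound. As $K$ is arbitrary, it suffices to prove that $(\bar x,\bar t)$ is regular for each such point $\bar x$.

\emph{Step 2: a window.} Pass to a subsequence with $\bar x\in G_j$ along which the partners $y_j$ converge to some $\bar y$. Then $(\bar x,\bar y)$ is a contact pair of $u(\bar t)$, and both points are $K$-good. So they are interior points and each other's only partners, and $c$ is smooth and non-degenerate near $(\bar x,\bar y)$. Choose coordinates centered at these points in which $D^2_{x,y}c(\bar x,\bar y)=I$, and then choose $r_1$ small. Limits of contact pairs are contact pairs, so there is $r_2$ such that \eqref{loc} holds for all $t$ near $\bar t$.

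\emph{Step 3: propagating the bounds.} Put $a_j=u(\bar x,t_j)-c(\bar x,y_j)$. By goodness, there are $K'$ and $r'<r_2$, independent of $j$, such that
\[
u(x,t_j)\le c(x,y_j)+a_j+K'|x-\bar x|^2\qquad\text{for }|x-\bar x|\le r'.
\]
Put $r_j^2=\frac87(\bar t-t_j)$. We claim that for some $N$ and all large $j$,
\[
u(x,t)\le c(x,y_j)+a_j+2K'|x-\bar x|^2+N(t-t_j)
\]
whenever $|x-\bar x|\le r'$ and $t_j\le t\le t_j+r_j^2$. This holds for $t=t_j$. It holds for $|x-\bar x|=r'$ by the uniform continuity of $u$. At an interior positive maximum of the difference, Lemma \ref{lem:touch} and \eqref{loc} would bound $N$ in terms of $K'$ and the window. So the claim holds for large $N$. In the same way,
\[
v(y,t)\le c(\bar x,y)-c(\bar x,y_j)-a_j+2K'|y-y_j|^2+N(t-t_j).
\]

Thus the rescaling with center $(\bar x,y_j,t_j+r_j^2)$ and scale $r_j$ satisfies the hypotheses of Theorem \ref{thm:local} for large $j$, with a constant independent of $j$. The point $(\bar x,\bar t)$ corresponds to $\xi=0$ and $s=-\frac18$, so it is regular.
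\end{proof}

By symmetry, almost every $y$ is the partner of a regular point. Hence the equation $\mu_{u(t)}=e^{\partial_tu}\mu$ holds as an identity between measures for every $t>0$.

\begin{proof}[Proof of Theorem \ref{thm:conv} and Corollary \ref{cor:heal}]
Estimate \eqref{C0conv} is part of Proposition \ref{prop:exist}. It holds for $v$ as well, by Lemma \ref{lem:sets}. Subtracting a constant, we may assume $a=0$.

Let $\bar x\in X\setminus\Sigma_\infty$ and $\bar y=T^\infty(\bar x)$. Choose coordinates centered at these points. If $\bar x\in\partial X$, choose them to flatten both boundaries; then $DT^\infty(\bar x)$ preserves the half-space. After a linear change in $y$ we have $DT^\infty(\bar x)=I$, and so $D^2_{x,y}c(\bar x,\bar y)=W$ is symmetric and positive definite. Apply to both variables an upper triangular matrix with positive diagonal that reduces $W$ to the identity. This preserves the half-space, and for small $r_1$ it gives a window.

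The points $\bar x$ and $\bar y$ are each other's only partners for $u^\infty$. By \eqref{C0conv}, there is therefore $r_2$ such that \eqref{loc} holds for all large $t$, uniformly in $u_0$.

The functions $u^\infty-c(\cdot,\bar y)$ and $v^\infty-c(\bar x,\cdot)$ are smooth near $\bar x$ and $\bar y$, and their gradients vanish at those points. So there is $K$ such that the rescalings of $u^\infty$ and $v^\infty$ centered there are bounded above by $K(1+|\cdot|^2)$, on a region whose radius tends to infinity as the scale tends to zero. Take $L$ and $r_0$ from Theorem \ref{thm:local} for $K+1$, and fix a small $r\le r_0$. Once $Ce^{-\kappa(t_0-r^2)}\le r^2$, the theorem applies to $u$ with center $(\bar x,\bar y,t_0)$ and scale $r$.

It follows that a fixed relative neighborhood of $\bar x$ consists of regular points for all large $t$, and that all derivatives of $u(t)$ are bounded there, independently of $t$ and $u_0$. Interpolating between \eqref{C0conv} and the $C^{2k}$ bound gives the rate $e^{-\kappa t/2}$ in $C^k$. Finitely many such neighborhoods cover $X_0$, and this proves Theorem \ref{thm:conv}.

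If $\Sigma_\infty=\emptyset$, take $X_0=X$. For $t\ge t_*$, the map $T(\cdot,t)$ is an injective local diffeomorphism that sends $\partial X$ to $\partial X^*$. It is onto, because every point of $X^*$ has a partner. So $u$ is a classical solution of \eqref{PDE} for $t\ge t_*$, which proves Corollary \ref{cor:heal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} F. Abedin and J. Kitagawa, \emph{Exponential convergence of parabolic optimal transport on bounded domains}, Anal. PDE \textbf{13} (2020); arXiv:1812.04675.

\bibitem{AK2} F. Abedin and J. Kitagawa, \emph{A perturbative approach to the parabolic optimal transport problem for non-MTW costs}, arXiv:2108.01253.

\bibitem{Berman} R. J. Berman, \emph{The Sinkhorn algorithm, parabolic optimal transport and geometric Monge-Amp\`ere equations}, Numer. Math. \textbf{145} (2020), 771--836.

\bibitem{BWW} A. Bhattacharya, M. Warren, and D. Weser, \emph{Optimal transport and generalized Lagrangian mean curvature flows on Kim-McCann metrics}, arXiv:2603.20498.

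\bibitem{Caffarelli} L. A. Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. \textbf{5} (1992), 99--104.

\bibitem{CF} S. Chen and A. Figalli, \emph{Boundary $\e$-regularity in optimal transportation}, Adv. Math. \textbf{273} (2015), 540--567.

\bibitem{CLLLW} S. Chen, Q.-R. Li, Y. Li, J. Liu, and X. Wu, \emph{Hausdorff dimension of the singular set in optimal transport}, arXiv:2610.28228.

\bibitem{CDV} L. Chizat, A. Delalande, and T. Va\v{s}kevi\v{c}ius, \emph{Sharper exponential convergence rates for Sinkhorn's algorithm in continuous settings}, arXiv:2407.01202.

\bibitem{CMS} D. Cordero-Erausquin, R. J. McCann, and M. Schmuckenschl\"ager, \emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math. \textbf{146} (2001), 219--257.

\bibitem{CL} M. G. Crandall and T. M. Liggett, \emph{Generation of semi-groups of nonlinear transformations on general Banach spaces}, Amer. J. Math. \textbf{93} (1971), 265--298.

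\bibitem{DPF} G. De Philippis and A. Figalli, \emph{Partial regularity for optimal transport maps}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{121} (2015), 81--112.

\bibitem{DKPS} N. Deb, Y.-H. Kim, S. Pal, and G. Schiebinger, \emph{Wasserstein mirror gradient flow as the limit of the Sinkhorn algorithm}, arXiv:2307.16421.

\bibitem{DM} A. Delalande and Q. M\'erigot, \emph{Quantitative stability of optimal transport maps under variations of the target measure}, Duke Math. J. \textbf{172} (2023).

\bibitem{FK} A. Figalli and Y.-H. Kim, \emph{Partial regularity of Brenier solutions of the Monge-Amp\`ere equation}, Discrete Contin. Dyn. Syst. \textbf{28} (2010), 559--565.

\bibitem{FKM} A. Figalli, Y.-H. Kim, and R. J. McCann, \emph{Regularity of optimal transport maps on multiple products of spheres}, J. Eur. Math. Soc. \textbf{15} (2013), 1131--1166.

\bibitem{GO} M. Goldman and F. Otto, \emph{A variational proof of partial regularity for optimal transportation maps}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020).

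\bibitem{Huang} R. Huang, \emph{Lagrangian mean curvature flow in pseudo-Euclidean space}, Chin. Ann. Math. Ser. B \textbf{32} (2011); arXiv:0908.3070.

\bibitem{KSW} Y.-H. Kim, J. Streets, and M. Warren, \emph{Parabolic optimal transport equations on manifolds}, Int. Math. Res. Not. (2012), 4325--4350.

\bibitem{Kitagawa} J. Kitagawa, \emph{A parabolic flow toward solutions of the optimal transportation problem on domains with boundary}, J. Reine Angew. Math. \textbf{672} (2012), 127--160.

\bibitem{KLM} J. Kitagawa, C. Letrouit, and Q. M\'erigot, \emph{Stability of optimal transport maps on Riemannian manifolds}, preprint (2025).

\bibitem{Lieberman} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{Loeper} G. Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. \textbf{202} (2009), 241--283.

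\bibitem{MTW} X.-N. Ma, N. S. Trudinger, and X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. \textbf{177} (2005), 151--183.

\bibitem{McCann} R. J. McCann, \emph{Polar factorization of maps on Riemannian manifolds}, Geom. Funct. Anal. \textbf{11} (2001), 589--608.

\bibitem{MO} T. Miura and F. Otto, \emph{Sharp boundary $\e$-regularity of optimal transport maps}, Adv. Math. \textbf{381} (2021); arXiv:2002.08668.

\bibitem{Perelman} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{SS} O. C. Schn\"urer and K. Smoczyk, \emph{Neumann and second boundary value problems for Hessian and Gau{\ss} curvature flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20} (2003), 1043--1073.

\bibitem{ST} G. Sz\'ekelyhidi and V. Tosatti, \emph{Regularity of weak solutions of a complex Monge-Amp\`ere equation}, Anal. PDE \textbf{4} (2011); arXiv:0912.1808.

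\bibitem{TW} N. S. Trudinger and X.-J. Wang, \emph{On the second boundary value problem for Monge-Amp\`ere type equations and optimal transportation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{8} (2009), 143--174.

\bibitem{Villani} C. Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\end{thebibliography}

\end{document}
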